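# Exact cross-correlation–response relations for systems driven by correlated shot noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** For any system driven by Poissonian shot noise, the spontaneous input-output cross-correlation is proportional to the linear response to a rate modulation. We determine when such a cross-correlation–response relation exists for a general stationary point process and a general causal modulation. The answer is encoded in one function $B(\omega)$ of the input process. If $B=0$, no modulation gives a relation valid for all systems. Otherwise $B$ is an all-pass filter, the modulation is unique up to a prefilter, and the Furutsu-Novikov formula holds exactly after multiplication by $B^*$. This factor is trivial precisely for linear Hawkes processes. We compute $B$ for every renewal process with an interval density of finite variance, and show that for such input either one response function suffices or no finite number does. Exact relations follow for detector counts with dead time, for gamma processes of integer order, and for Cox processes with Markovian intensity. None exists for spike trains fired by a white-noise-driven leaky integrate-and-fire neuron.

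## I. Introduction

The events that drive physical and biological systems are rarely independent. A particle counter is blind for a while after each count, a neuron is refractory after each spike, and an earthquake triggers aftershocks. A system that receives such events is driven by correlated shot noise.

Two statistics describe how the system depends on its input. The input-output cross-correlation is measured in the spontaneous state, whereas the linear response requires a perturbation. For Gaussian input, the Furutsu-Novikov theorem (FNT) links the two, whatever the system [1]. Stubenrauch and Lindner [2] obtained the corresponding cross-correlation–response relation (CRR) for Poissonian input, which is closely related to the Mecke equation [3]. Such relations underlie fluctuation-response relations (FRRs) for neurons [2,4] and a recent theory of synaptic learning [5].

For correlated events, Ref. [2] proposed a color-corrected CRR, $S_{x\eta}\approx S_\eta\chi$, and found numerically that it fails for gamma-process input. It also derived a relation for Cox processes, which treats a Gaussian intensity as non-negative, and it left Hawkes input as an open problem. The most general later result known to us is due to Zheng and Lu [6]. For arbitrary history-dependent jump processes, they express covariances exactly through responses *conditioned on each past history*. An ordinary susceptibility averages over histories, and their identities then become inequalities. This leaves open for which inputs one ordinary susceptibility, or finitely many, can determine the cross-correlation.

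The difficulty is causality. Reweighting input trajectories by $\exp(\varepsilon\int\nu\eta\,dt)$ formally turns any cross-correlation into a response, but in general it changes the input before the signal $\nu$ arrives. In system identification it is likewise known that the best linear approximation of a causal nonlinear system need not be causal [7].

In this paper we classify the causal modulations that yield an exact CRR. We then treat Hawkes and renewal input, apply the results to detectors and neurons, and discuss non-stationary input and relations with several response functions. Our tools are the martingale calculus of point processes [8], also used in Ref. [6], and the theory of shift-invariant subspaces [9,10], familiar from linear prediction [11]. To our knowledge, the classification, the all-pass form of the CRR, and the impossibility results are new. All results are analytical.

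## II. Cross-correlation–response relation

Let $\eta(t)=\sum_i\delta(t-t_i)$ be a stationary simple point process with rate $\lambda_0$, and let $\mathcal F_t$ be its history up to time $t$. We assume:

1. The process has a conditional intensity $\lambda(t)$. We call $\xi=\eta-\lambda$ the innovation.
2. Its power spectrum $S_\eta(\omega)$ is bounded above and bounded away from zero.
3. It forgets its remote past: events in $\bigcap_t\mathcal F_t$ have probability zero or one.

These assumptions hold for subcritical Hawkes processes with bounded non-negative kernel, for renewal processes whose intervals have a density and finite variance, and for the Cox processes of Sec. III C [12].

We write $\tilde f(\omega)=\int dt\,e^{i\omega t}f(t)$, and equalities in $\omega$ hold almost everywhere. For $f\in L^2(\mathbb R)$, define

$$\eta[f]=\int dt\,f(t)\,[\eta(t)-\lambda_0],\qquad \langle|\eta[f]|^2\rangle=\int\frac{d\omega}{2\pi}S_\eta|\tilde f|^2 .\tag{1}$$

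The Hardy space $H^2$ consists of the transforms of $L^2$ functions that vanish at negative times. The space $H^\infty$ consists of the bounded causal transfer functions. The standard facts we need are stated in App. A.

A *system* is any time-invariant functional $x(t)$ of the input up to time $t$ that has finite variance. Independent additional noise is averaged out first, as in Ref. [2]. An output spike train is first smoothed by a causal filter, which cancels in all relations.

A *modulation* assigns a law of the input to each smooth, compactly supported signal $\nu$ and small amplitude $\varepsilon$. It enters linear response only through its score $\ell[\nu]$, the zero-mean functional of the spike train for which

$$\frac{d}{d\varepsilon}\langle X\rangle_\varepsilon\Big|_{\varepsilon=0}=\langle X\,\ell[\nu]\rangle\tag{2}$$

for bounded $X$. For unbounded $X$ of finite variance, the right-hand side defines the response. We identify modulations with equal scores and require three properties:

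- The score is linear in $\nu$ and commutes with time shifts.
- The Fisher information is finite, $\langle\ell[\nu]^2\rangle\le c^2\|\nu\|^2$, so that $\ell$ extends to $L^2$.
- The modulation is causal. A signal that vanishes before time $s$ leaves the law of the input up to $s$ unchanged, so that $\langle\ell[\nu]\,|\,\mathcal F_s\rangle=0$.

Conversely, every $\ell$ with these properties is the score of an actual modulation of the intensity (App. B). The modulation may depend on the whole history of the signal and of the spikes. It may also act on hidden variables of the source, in which case $\ell$ is the conditional mean of the hidden score given the spike train. If the Fisher information involves derivatives of $\nu$, we low-pass filter the signal first.

The cross-correlation and the response function are the $L^2$ kernels in

$$\langle x(t)\eta[f]\rangle=(C_{x\eta}*f)(t),\qquad \langle x(t)\ell[\nu]\rangle=(K_x*\nu)(t).\tag{3}$$

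Their transforms are the cross-spectrum $S_{x\eta}$ and the susceptibility $\chi_x\in H^2$. The mean input itself responds with a susceptibility $\chi_\eta\in H^\infty$.

We call a modulation *universal* if any two systems with the same response function have the same cross-correlation. Every system-independent CRR, linear or not, requires this property.

### A. Form of the relation

Suppose that the modulation is universal. Consider the linear system $y=\kappa*(\eta-\lambda_0)$ with $\kappa(t)=e^{-t}$ for $t>0$ and zero otherwise. It has $S_{y\eta}=\tilde\kappa S_\eta$ and $\chi_y=\tilde\kappa\chi_\eta$. Since $y$ and the zero system have different cross-spectra, $\chi_\eta$ is not identically zero. It is therefore nonzero almost everywhere.

Now take a zero-mean system $x$ with bounded power spectrum, and filter each of $x$ and $y$ with the response function of the other:

$$z=K_y*x-K_x*y .\tag{4}$$

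Both kernels are causal and square integrable, and both spectra are bounded, so $z$ is a system. Its susceptibility is $\chi_y\chi_x-\chi_x\chi_y=0$. By universality, its cross-spectrum $\chi_yS_{x\eta}-\chi_xS_{y\eta}$ vanishes too. Dividing by $\tilde\kappa$ gives

$$\chi_\eta(\omega)\,S_{x\eta}(\omega)=S_\eta(\omega)\,\chi_x(\omega).\tag{5}$$

For an arbitrary system, apply this to $x(t)-\langle x(t)|\mathcal F_{t-T}\rangle$. The autocorrelation of this process vanishes at lags beyond $T$, so its spectrum is bounded. By assumption 3, it converges in mean square to $x-\langle x\rangle$ as $T\to\infty$. Both sides of Eq. (5) depend continuously on $x$, so the equation holds for every system.

By Eq. (3), Eq. (5) says that $\ell[\nu]$ has the same covariance with every $x(t)$ as a certain linear functional of the input. The variables $x(t)$ are dense among all functionals of finite variance. Hence

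$$\ell[\nu]=\eta[f_\nu],\qquad \tilde f_\nu=\chi_\eta\tilde\nu/S_\eta .\tag{6}$$

Conversely, suppose that a modulation has a score of this form, with some nonzero $H^\infty$ function in place of $\chi_\eta$. Then that function is the susceptibility of the input, Eq. (5) holds, and the modulation is universal. It remains to decide which of these scores are causal.

### B. Causality and the all-pass factor

Collect the linear functionals that cannot be predicted from the past, allowing complex $f$:

$$\mathcal M=\{S_\eta\tilde f:\ \langle\eta[f]\,|\,\mathcal F_0\rangle=0\}.\tag{7}$$

This subspace of $L^2$ has three properties.

- It is closed, by Eq. (1) and assumption 2.
- It lies in $H^2$. Indeed, such an $\eta[f]$ is uncorrelated with $\eta[g]$ for every $g$ supported at negative times, so $C_\eta*f$ vanishes there.
- It is invariant under multiplication by $e^{i\omega t}$ for $t>0$. Indeed, the delayed functional has zero mean given $\mathcal F_t$, and hence given $\mathcal F_0$.

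The Beurling-Lax theorem therefore gives

$$\mathcal M=B\,H^2,\tag{8}$$

where either $B=0$ or $B$ is an inner function. The latter means that $B\in H^\infty$ and $|B(\omega)|=1$, so that $B$ is a causal all-pass filter. Because $\mathcal M$ is invariant under conjugation of $f$, we can choose $B(-\omega)=B^*(\omega)$. This fixes $B$ up to its sign.

The score (6) is causal exactly when $\chi_\eta H^2\subset\mathcal M$, that is, when $\chi_\eta=BA$ with $A\in H^\infty$. Together with Sec. II A and App. B, this proves our main result.

*If $B=0$, no modulation is universal. If $B\neq0$, the universal modulations are exactly those with the score (6) and $\chi_\eta=BA$, where $A\neq0$ is a real, bounded, causal prefilter of the signal. For $A=1$, every system obeys*

$$\boxed{S_{x\eta}(\omega)=B^*(\omega)\,S_\eta(\omega)\,\chi_x(\omega).}\tag{9}$$

Thus the FNT survives for the modulus, $|S_{x\eta}|=S_\eta|\chi_x|$. The phase acquires a correction that is the same for all systems. Equation (7) also gives an existence test: a CRR exists if and only if some nonzero linear functional of the input has zero conditional mean given the past.

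For Poissonian input, $B=1$ and $S_\eta=\lambda_0$. The score $\eta[\nu]/\lambda_0$ belongs to the intensity $\lambda_0+\varepsilon\nu(t)$, and Eq. (9) reduces to the stationary CRR of Ref. [2].

### C. Hawkes input

We now ask when the color-corrected CRR $S_{x\eta}=S_\eta\chi_x$ can be exact. Applied to linear systems, it forces $\chi_\eta=1$. So it can be exact if and only if $B=\pm1$. In this subsection we also assume $\langle\lambda^2\rangle<\infty$.

A linear Hawkes process [13] has the intensity

$$\lambda(t)=\lambda_0+\int_0^\infty d\tau\,h(\tau)\,[\eta(t-\tau)-\lambda_0].\tag{10}$$

We allow any $h\in L^2$, of either sign, for which $\lambda\ge0$. The gain modulation $\Lambda(t)=\lambda(t)[1+\varepsilon\nu(t)]$ has the score $\int\nu\,\xi\,dt$. By Eq. (10), this equals $\eta[f]$ with $\tilde f=(1-\tilde h^*)\tilde\nu$. Hence every system obeys

$$S_{x\eta}(\omega)=\frac{\chi_x(\omega)}{1-\tilde h^*(\omega)}.\tag{11}$$

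Comparing the variances of the two forms of the score gives $S_\eta=\lambda_0/|1-\tilde h|^2$, so that $\chi_\eta=\lambda_0/(1-\tilde h)$. By assumption 2, the causal function $1-\tilde h$ is bounded. The prefilter $(1-\tilde h)/\lambda_0$ then gives $\chi_\eta=1$, and so $B=1$.

It matters that the gain is modulated. Modulating only the baseline, $\Lambda=\lambda+\varepsilon\nu$ with $\lambda$ bounded away from zero, gives the score $\int(\nu/\lambda)\,\xi\,dt$. By the uniqueness found above, this is universal only if $\lambda$ is deterministic.

For the converse, take any input. Let $\zeta(t)$ be the difference between $\lambda(t)$ and its best mean-square approximation of the form (10). This is a system. By construction, $C_{\zeta\eta}$ vanishes at positive lags, whereas $K_\zeta$ vanishes at negative lags for every modulation. Thus $\int d\omega\,S_{\zeta\eta}^*\chi_\zeta=0$, and

$$\int d\omega\,\frac{|S_{\zeta\eta}-S_\eta\chi_\zeta|^2}{S_\eta}=\int d\omega\,\frac{|S_{\zeta\eta}|^2}{S_\eta}+\int d\omega\,S_\eta|\chi_\zeta|^2 .\tag{12}$$

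Moreover, since $\lambda$ is continuous in mean square,

$$\frac1\delta\int_0^\delta dt\,\langle\zeta(0)\eta(t)\rangle=\frac1\delta\int_0^\delta dt\,\langle\zeta(0)\lambda(t)\rangle\ \xrightarrow{\ \delta\to0\ }\ \langle\zeta^2\rangle .$$

So $S_{\zeta\eta}$ is nonzero unless $\zeta=0$.

*The relation $S_{x\eta}=S_\eta\chi_x$ holds for all systems under some modulation if and only if the input is a linear Hawkes process. For every other input, it has a relative error of at least 100% for the system $\zeta$, in the norm of Eq. (12), under every modulation.*

### D. Renewal input

Let the intervals have a density $p$ of finite variance, with transform $F=\tilde p$ and survival function $Q(a)=\int_a^\infty p\,dt$. The intensity is the hazard $\rho=p/Q$, evaluated at the time $a(t)$ since the last spike. The spectrum is $S_\eta=\lambda_0(1-|F|^2)/|1-F|^2$.

At age $a$, the remaining waiting time has the density $p_a(t)=p(a+t)/Q(a)$, with transform $F_a$. Let $\tau_d\ge0$ be the lower end of the support of $p$, and write $F_d=F_{\tau_d}=e^{-i\omega\tau_d}F$. The Beurling-Lax theorem defines a function $J$, either zero or inner, by

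$$\{w\in H^2:\ wF_d^*\in H^2\}=J\,H^2 .\tag{13}$$

Thus $J$ is the smallest all-pass filter that makes the time-reversed interval density causal. It is nonzero exactly when $F^*$ is of *bounded type*, that is, a ratio of two $H^\infty$ functions. This is the pseudocontinuation property of Ref. [10]. In App. C we prove the following.

*A universal modulation exists if and only if $F^*$ is of bounded type. In that case,*

$$B=\text{inner factor of }\ J\,(1-|F|^2),\tag{14}$$

*and one universal modulation, together with its CRR, is*

$$\begin{gathered}\Lambda(t)=\rho(a)\,[1+\varepsilon\,(g_a*\nu)(t)]\big|_{a=a(t)},\qquad \tilde g_a=J\,(1-F_a^*),\\ \chi_x=J\,(1-F^*)\,S_{x\eta}.\end{gathered}\tag{15}$$

The criterion is met if the intervals are bounded by some $T$, because then $e^{i\omega T}F^*\in H^\infty$.

It is also met if $F_d=P_1/P_2$ is rational, with coprime polynomials and $\deg P_2=n$. This covers all phase-type densities, with or without dead time. With a bar denoting conjugated coefficients, we have $J=\bar P_2/P_2$ and

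$$J(1-|F|^2)=(P_2\bar P_2-P_1\bar P_1)/P_2^2 .$$

The numerator is a real polynomial of degree $2n$ whose only real zero is a double zero at the origin. So $B$ is the rational all-pass filter built from its $n-1$ zeros in the upper half-plane.

## III. Applications of the CRR

### A. Particle detector

Let $\eta$ be the train of events *registered* by a nonparalyzable detector with dead time $\tau_d$ in a Poissonian beam of intensity $r$. Its intensity is

$$\lambda(t)=r\Big[1-\int_0^{\tau_d}d\tau\,\eta(t-\tau)\Big].$$

This is of the form (10) with a negative kernel, so $B=1$, in agreement with the case $n=1$ above. The gain modulation is simply the beam modulation $r[1+\varepsilon\nu(t)]$. Any device that processes the registered counts therefore obeys

$$\chi_x(\omega)=\Big[1+r\,\frac{1-e^{-i\omega\tau_d}}{i\omega}\Big]S_{x\eta}(\omega).\tag{16}$$

### B. Gamma-process input

Keeping every $n$th event of a Poisson process with rate $\beta=n\lambda_0$ gives $F=(1-i\omega/\beta)^{-n}$. Equation (14) yields

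$$B(\omega)=\prod_{k=1}^{n-1}\frac{1-\omega/\omega_k}{1-\omega/\omega_k^*},\qquad \omega_k=\beta\sqrt{e^{2\pi ik/n}-1},\quad \operatorname{Im}\omega_k>0 .\tag{17}$$

For $n\ge2$, no modulation can therefore make the color-corrected CRR exact. In particular, the modulation of the underlying Poisson rate used in Ref. [2] has $\chi_\eta=1$ and is not universal. This is consistent with the violation observed there.

An exact relation nevertheless exists. For $n=2$, the hazard is $\rho(a)=\beta^2a/(1+\beta a)$, and $(1-F_a)/(1-F)=1-\rho(a)/(2\beta-i\omega)$. Let $w$ be the filtered signal, $\dot w=-2\beta w+\nu$. Equation (C1) below then gives the pair

$$\Lambda=\rho\,\{1+\varepsilon[(2\beta-\rho)w-\dot w]\},\qquad \chi_x=\frac{2\beta+i\omega}{2\beta-i\omega}\,S_{x\eta}.\tag{18}$$

For a gamma density of non-integer order, $F$ has a branch point. In that case no universal modulation exists (App. D).

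### C. Cox-process input

Let the input be conditionally Poissonian with a random intensity $\phi(t)\ge0$. Suppose that $m(t)=\langle\phi(t)|\mathcal F_0\rangle-\lambda_0$ solves a fixed linear equation $P(d/dt)\,m=0$ for $t>0$, where $P\neq0$ is a polynomial. Take $f=P(-d/dt)\,w$, with $w$ smooth and compactly supported in $t>0$. Integration by parts gives $\langle\eta[f]|\mathcal F_0\rangle=\int fm\,dt=0$, so $B\ne0$. This covers every intensity that is a function of a finite irreducible Markov chain.

It also covers the square-root diffusion

$$d\phi=-\gamma(\phi-\lambda_0)\,dt+\sigma\sqrt\phi\,dW,\tag{19}$$

which has an exponential autocorrelation and is never negative. Let $\dot w=-\gamma w+\nu$ and $f=\gamma w-\dot w$. Emit spikes with intensity $\phi\,(1+\varepsilon f)$, and add $\varepsilon\sigma^2w\phi$ to the drift in Eq. (19). By Girsanov's theorem, the score is

$$\int f\,(\eta-\phi)\,dt+\sigma\int w\sqrt\phi\,dW .$$

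By Eq. (19) and integration by parts, the second term equals $\int f\,(\phi-\lambda_0)\,dt$. The score is therefore $\eta[f]$, and

$$\chi_x(\omega)=\frac{\gamma+i\omega}{\gamma-i\omega}\,S_{x\eta}(\omega).\tag{20}$$

This holds for every system and for intensity fluctuations of any strength.

### D. Leaky integrate-and-fire neuron

Consider first a leaky integrate-and-fire (LIF) neuron that *receives* the input through a synaptic filter $\alpha$. We assume that its stationary state is a functional of the past input. With output spike train $x$, threshold $v_T$ and reset $v_R$, its voltage obeys

$$\dot v=-v+\mu+\alpha*\eta-(v_T-v_R)\,x .$$

As in Refs. [2,4], we Fourier transform this equation and correlate it with $x$. For $\omega\neq0$, this gives $\tilde\alpha^*S_{x\eta}=(v_T-v_R)S_x+(1+i\omega)S_{xv}$, whatever the input statistics. Equation (9) then yields an exact FRR for every input with $B\neq0$:

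$$\chi_x=\frac{B}{S_\eta\,\tilde\alpha^*}\big[(v_T-v_R)S_x+(1+i\omega)S_{xv}\big].\tag{21}$$

Now let the input itself be *generated* by an integrate-and-fire neuron with white Gaussian noise. We show in App. D that $B=0$ for both the perfect and the leaky model. No causal stimulation of such a presynaptic neuron makes a CRR exact for all its possible targets. This limits remote-control schemes of the kind proposed in Ref. [2], although they may remain accurate for particular targets.

## IV. Further variants of the CRR

### A. Non-stationary and multivariate Hawkes input

The Hawkes relation does not require stationarity. On $[0,T]$, take finitely many spike trains with intensities

$$\lambda_j(t)=\mu_j(t)+\sum_k\int_0^t ds\,h_{jk}(t,s)\,\eta_k(s).$$

Here $\mu_j$ and $h_{jk}\ge0$ are bounded, and $\mu_j$ is bounded away from zero. Subtracting the mean gives the known representation $\eta-\langle\eta\rangle=R\,\xi$, with the Volterra resolvent $R=\sum_{n\ge0}h^n$ [14].

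The modulation $\Lambda_k=\lambda_k[1+\varepsilon\nu_k/\langle\lambda_k\rangle]$ has the score $\sum_k\int dt\,\nu_k\xi_k/\langle\lambda_k\rangle$. Its response functions are therefore $K_k(t,s)=\langle x(t)\xi_k(s)\rangle/\langle\lambda_k(s)\rangle$. Combining the two facts,

$$C_{x\eta_j}(t,t')=\sum_k\int_0^{t'}ds\,R_{jk}(t',s)\,\langle\lambda_k(s)\rangle\,K_k(t,s).\tag{22}$$

For $h=0$, this is the time-dependent CRR of Ref. [2].

### B. Several response functions

For Cox input and for random amplitudes, Ref. [2] expressed the cross-correlation through two response functions. One might hope that a few extra modulations also restore a CRR when $B=0$. Call a family of modulations universal if systems that agree in all its response functions have the same cross-correlation. In App. E we prove the following.

*For renewal input with $B=0$, no finite family of modulations is universal.*

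For renewal input, the number of response functions needed is thus either one or infinite. In the second case, the history-resolved description of Ref. [6] cannot be replaced by finitely many susceptibilities for all systems at once.

## V. Summary and outlook

We have extended the CRR from Poissonian input to general stationary point processes under assumptions 1–3. Whenever one susceptibility determines the cross-correlation of every system, the relation is Eq. (9), up to a prefilter. The all-pass factor in it is trivial precisely for linear Hawkes processes, and Eqs. (11) and (22) answer the question about Hawkes input raised in Ref. [2]. For renewal input, both the existence and the form of the relation follow from the interval density.

The impossibility results concern exact relations that hold for all systems, under modulations of finite Fisher information. They do not exclude good approximations or identities for a particular system. Also, a universal modulation may require feedback from the spike history, as in Eq. (18), and need not be easy to implement. Two natural next steps are a classification for several interacting spike trains and error bounds for approximate relations when $B=0$.

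## Appendix A: Standard results used

The following facts about Hardy spaces of the upper half-plane can be found in Ref. [9].

**(H1)** A bounded operator on $L^2$ that commutes with time shifts multiplies $\tilde f$ by a function $A(\omega)$, whose essential supremum is the operator norm. We have $AH^2\subset H^2$ if and only if $A\in H^\infty$. A nonzero $A\in H^\infty$ is nonzero almost everywhere on the real axis. Its zeros in the upper half-plane obey the Blaschke condition $\sum_k\operatorname{Im}\omega_k/(1+|\omega_k|^2)<\infty$.

**(H2)** (Beurling-Lax.) A nonzero closed subspace of $H^2$ that is invariant under all $e^{i\omega t}$, $t>0$, equals $BH^2$. The inner function $B$ is unique up to a constant phase.

**(H3)** Every nonzero function in $H^2$ or $H^\infty$ is the product of an inner and an outer factor. Functions in $H^\infty$ with positive real part are outer, and so are their products and nonzero multiples. Examples are $1-F$ and $i\omega/(1-i\omega)$. If $u\in H^p$ with $p=2$ or $\infty$, $O$ is outer, and $u/O\in L^p$, then $u/O$ lies in $H^p$ and has the same inner factor as $u$. If $O$ is outer and $|O|$ is bounded above and away from zero, then $OH^2=H^2$.

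We also use one result on point processes, besides Girsanov's theorem [8].

**(M)** For predictable $g$, the integral $\int g\,\xi\,dt$ has mean zero and variance $\int\langle\lambda g^2\rangle dt$, provided the latter is finite. Its conditional mean given $\mathcal F_s$ is the integral up to $s$. Every zero-mean functional of finite variance has this form. The last statement is the martingale representation theorem on $[s,\infty)$, followed by the limit $s\to-\infty$ and assumption 3.

## Appendix B: Realizing a score by a modulation

Let $\ell$ have the three properties listed in Sec. II. By (M), $\ell[\nu]=\int g_\nu\,\xi\,dt$. Causality says that $g_\nu$ vanishes up to time $s$ if $\nu$ does. By linearity, $g_\nu(t)$ then depends only on the signal up to time $t$.

We set $\Lambda=\lambda(1+u)$ with $u=\varepsilon g_\nu$, subject to two cutoffs. We put $u=0$ wherever $|\varepsilon g_\nu|>1/2$, and also after $\int^t\lambda g_\nu^2\,ds$ has reached $|\varepsilon|^{-1/2}$. This rule is causal and keeps $\Lambda\geq0$. The likelihood ratio is

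$$Z_t=\prod_{t_i\le t}[1+u(t_i)]\;e^{-\int^t\lambda u\,ds}=1+\int^t ds\,Z_{s-}\,u\,\xi .$$

The square $Z_t^2$ is $\exp\int^t\lambda u^2ds$ times the same expression with $2u+u^2$ in place of $u$, which is a non-negative local martingale. Since $\int\lambda u^2ds\le|\varepsilon|^{3/2}$, the process $Z$ is a square-integrable martingale. By Girsanov's theorem, it defines a law with intensity $\Lambda$.

Doob's inequality gives $\langle\sup_t(Z_t-1)^2\rangle\le4(e^{|\varepsilon|^{3/2}}-1)$. Therefore

$$\Big\langle\Big(\frac{Z_\infty-1}{\varepsilon}-\ell[\nu]\Big)^2\Big\rangle\le8|\varepsilon|^{-1/2}\big(e^{|\varepsilon|^{3/2}}-1\big)+2\int dt\,\Big\langle\lambda\Big(\frac u\varepsilon-g_\nu\Big)^2\Big\rangle .$$

Both terms vanish as $\varepsilon\to0$, the second by dominated convergence. Hence Eq. (2) holds for all $X$ of finite variance. The modulations in the main text are understood with such cutoffs where needed.

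## Appendix C: The all-pass factor of a renewal process

### 1. Innovation representation

Let $u$ be continuous with compact support, and set $f(s)=u(s)-\int dt\,u(s+t)p(t)$. Then $\tilde f=(1-F^*)\tilde u$ and $\int f\,dt=0$, so that $\eta[f]=\sum_if(t_i)$.

The integral in $f(t_i)$ is the conditional mean of $u(t_{i+1})$. The contribution of future spikes therefore telescopes:

$$\langle\eta[f]\,|\,\mathcal F_s\rangle=\sum_{t_i\le s}f(t_i)+\int dt\,u(s+t)\,p_{a(s)}(t).$$

At a spike that occurs at time $s$ and age $a$, this martingale jumps by $q(s,a)=u(s)-\int dt\,u(s+t)p_a(t)$. The integrand in (M) equals the jump at every spike. Predictable integrands that agree at all spikes give the same integral. Hence

$$\eta[f]=\int ds\,q\big(s,a(s-)\big)\,\xi(s),\qquad \tilde q(\omega,a)=\frac{1-F_a^*}{1-F^*}\,\tilde f .\tag{C1}$$

The age has the stationary density $\lambda_0Q$, so the variance of this integral is $\lambda_0\int da\,p(a)\int ds\,|q|^2$.

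Define

$$V_a(\omega)=\int_a^\infty dt\,Q(t)\,e^{-i\omega(t-a)}=\frac{Q(a)\,(1-F_a^*)}{i\omega}.$$

The multiplier in Eq. (C1) is $V_a/[Q(a)V_0]$. The function $(1-i\omega)V_a$ is continuous in $a$ and uniformly bounded. Moreover, $|(1-i\omega)V_0|$ is bounded away from zero, because $V_0(0)=1/\lambda_0$, $F\ne1$ for $\omega\neq0$, and $F\to0$ at infinity. So the multiplier is bounded for each $a$ with $Q(a)>0$. The functions $f$ used above are dense, and Eq. (C1) extends to all $f\in L^2$.

For $a<b$, we also have

$$V_b=e^{i\omega(b-a)}V_a-\int_a^bdt\,Q(t)\,e^{i\omega(b-t)}.\tag{C2}$$

The last integral lies in $H^\infty$. Integration by parts shows that it remains so after multiplication by $1-i\omega$.

### 2. Unpredictable functionals

Write $\tilde f=(1-i\omega)V_0\,w$ with $w\in L^2$. By (M) and Eq. (C1), $\langle\eta[f]|\mathcal F_0\rangle=0$ if and only if

$$(1-i\omega)\,V_a\,w\in H^2\tag{C3}$$

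for $p$-almost every $a$. By continuity, this is equivalent to Eq. (C3) for every $a$ in the support of $p$. We show that it is also equivalent to $w\in JH^2$.

Assume Eq. (C3). The support has no isolated points, so it contains a sequence $b\downarrow\tau_d$. Equation (C2) with $a=\tau_d$ gives

$$\frac{w}{b-\tau_d}\int_{\tau_d}^b dt\,Q(t)\,e^{i\omega(b-t)}\in H^2 .$$

Since $Q(\tau_d)=1$, dominated convergence gives $w\in H^2$ in the limit. Next, multiply Eq. (C3) at $a=\tau_d$ by $i\omega/(1-i\omega)$. This gives $(1-F_d^*)w\in H^2$. Thus $wF_d^*\in H^2$, and so $w\in JH^2$.

Conversely, let $w\in JH^2$, so that $(1-F_d^*)w\in H^2$. Dividing by the outer function $i\omega/(1-i\omega)$ gives $(1-i\omega)V_{\tau_d}w$. This function is square integrable, so it lies in $H^2$ by (H3). Equation (C2) then gives Eq. (C3) for all $a\ge\tau_d$.

### 3. Conclusion

We have shown that

$$\mathcal M=S_\eta(1-i\omega)V_0\,JH^2=J\,(1-|F|^2)\,\frac{1-i\omega}{i\omega\,(1-F)}\,H^2 .$$

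So $B=0$ exactly when $J=0$.

If $J\neq0$, then $JF_d^*\in H^\infty$ by (H1). Hence $J(1-|F|^2)=J-F_d\,(JF_d^*)$ lies in $H^\infty$. The full multiplier of $H^2$ above is this function divided by an outer function. Its modulus is proportional to $S_\eta|(1-i\omega)V_0|$, which is bounded above and away from zero. Equation (14) follows from (H3).

Finally, Eq. (C3) shows that $J(1-F_a^*)\in H^\infty$ for all $a\ge\tau_d$ with $Q(a)>0$. Inserting $\tilde f=J(1-F^*)\tilde\nu$ into Eq. (C1) gives Eq. (15).

## Appendix D: Interval densities without a CRR

Suppose that the intervals have an exponential moment and that $F^*=u/v$ with $u,v\in H^\infty$. Then $v(\omega)F(-\omega)-u(\omega)$ is bounded and analytic in a thin strip above the real axis. Its boundary values on that axis vanish, so it vanishes identically. Consequently, $F(-\omega)$ continues meromorphically to the whole upper half-plane. Its poles there are zeros of $v$ and obey the Blaschke condition.

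**Gamma and inverse Gaussian densities.** For non-integer $n$, the function $(1-i\omega/\beta)^{-n}$ has a branch point at $\omega=-i\beta$. The same is true of $\exp[b(1-\sqrt{1-i\omega/\beta})]$ with $b,\beta>0$, the transform of the inverse Gaussian density of the perfect integrate-and-fire neuron. Hence $B=0$ in both cases.

**LIF neuron.** For $dv=(\mu-v)\,dt+\sqrt{2D}\,dW$, the first-passage transform is [15]

$$F(\omega)=e^{(y_R^2-y_T^2)/4}\,\frac{\mathcal D_{i\omega}(y_R)}{\mathcal D_{i\omega}(y_T)},\qquad y_{R,T}=\frac{\mu-v_{R,T}}{\sqrt D}.$$

The parabolic cylinder function $\mathcal D_z(y)$ is entire in $z$. It is the solution of $-\psi''+(y^2/4-1/2)\psi=z\psi$ that decays as $y\to\infty$. The zeros $z_k>0$ of $\mathcal D_z(y_T)$ are therefore the Dirichlet eigenvalues on $(y_T,\infty)$, and they tend to infinity. Comparison with the interval $(y_T,y_T+\sqrt k)$ by the min-max principle gives

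$$z_k\le\pi^2k+(|y_T|+\sqrt k)^2/4=O(k).$$

Hence $\sum_k z_k/(1+z_k^2)$ diverges.

A zero $z_k$ can be canceled by the numerator only if it is also a Dirichlet eigenvalue on $(y_T,y_R)$. The $j$th such eigenvalue is at least $\pi^2j^2/(y_R-y_T)^2-1/2$, so the canceled zeros contribute a finite amount to the sum. The remaining poles $\omega=iz_k$ of $F(-\omega)$ violate the Blaschke condition. Thus $B=0$.

## Appendix E: Finite families of modulations

Let $\mathcal N$ be the field of functions of bounded type. For renewal input with $B=0$, we have $F^*\notin\mathcal N$ and hence $V_0\notin\mathcal N$. Suppose that a family of $r$ modulations is universal. We may use complex systems, by treating real and imaginary parts separately.

Take $\varphi\in L^2(p\,da)$, supported in an interval $[0,a_1]$ with $Q(a_1)>0$. Consider the white noise $y_\varphi(t)=\varphi(a(t-))\,\xi(t)$. By (M) and (H1), its susceptibilities $\chi_1^\varphi,\dots,\chi_r^\varphi$ lie in $H^\infty$ and satisfy $|\chi_k^\varphi|\le c\sqrt{\lambda_0}\,\|\varphi\|$. By Eqs. (C1) and (C2), its cross-spectrum with the input is $\lambda_0(G^\varphi-E^\varphi/V_0)$, where

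$$G^\varphi=\int da\,\varphi(a)\rho(a)\,e^{i\omega a},\qquad E^\varphi=\int da\,\varphi(a)\rho(a)\int_0^adt\,Q(t)\,e^{i\omega(a-t)} .$$

Both functions lie in $H^\infty$.

Suppose that $\sum_jb_j\chi_k^{\varphi_j}=0$ for all $k$, with finitely many $b_j\in\mathcal N$. After clearing denominators and dividing by $1-i\omega$, we may assume that $b_j=\tilde\kappa_j\in H^2$. The system $\sum_j\kappa_j*y_{\varphi_j}$ then responds to none of the modulations. By universality, its cross-spectrum vanishes:

$$V_0\sum_jb_jG^{\varphi_j}=\sum_jb_jE^{\varphi_j}.$$

Since $V_0\notin\mathcal N$, this forces $\sum_jb_jG^{\varphi_j}=0$.

Thus every linear relation over $\mathcal N$ among the vectors $(\chi_k^\varphi)_k\in\mathcal N^r$ also holds among the $G^\varphi$. By linear algebra, there are $L_1,\dots,L_r\in\mathcal N$, independent of $\varphi$, with $G^\varphi=\sum_kL_k\chi_k^\varphi$. It follows that

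$$|G^\varphi(\omega)|\le L(\omega)\,\|\varphi\|,\qquad L=c\sqrt{\lambda_0}\sum_k|L_k|,$$

where $L$ is finite almost everywhere.

Choose a countable set of functions $\varphi$ that is dense on each of a sequence of intervals $[0,a_1]$ with $Q(a_1)\to0$. Then choose a real $\omega$ at which $L$ is finite and the bound holds for all of them. Since $G^\varphi(\omega)=\int da\,p\,\varphi\,e^{i\omega a}/Q$, duality in $L^2(p\,da)$ gives

$$L(\omega)^2\ge\int_0^{a_1}da\,\frac{p(a)}{Q(a)^2}=\frac1{Q(a_1)}-1 .$$

The right-hand side is unbounded along the sequence. This contradiction proves the claim of Sec. IV B.
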